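\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pc}{pc}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\scriptstyle\blacksquare$}}{\end{proof}}

\title[Powers of paths and cycles: a short proof]{A short proof of the minimum degree theorem for powers of paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hng [SIAM J.\ Discrete Math.\ 36 (2022), 2667--2736] determined how long a $k$th power of a path or cycle is forced in a large graph of given minimum degree. We give a short proof. The main step, a stability lemma for connected clique factors, is reduced by linear programming duality to two elementary arguments about a single component. The proof covers all $k\ge2$ and does not use the blow-up lemma. We also show that one clause of the original statement fails for a bounded number of cycle lengths, and we prove that clause for exactly the lengths for which it is true.
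\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which subgraphs does a given minimum degree force? The model answer is Dirac's theorem.

\begin{theorem}[Dirac~\cite{Dirac}]\label{thm:dirac}
If $G$ has $n\ge3$ vertices and $\delta(G)\ge n/2$, then $G$ is Hamiltonian.
\end{theorem}

Let $P_\ell^k$ and $C_\ell^k$ be the $k$th powers of the path and the cycle on $\ell$ vertices, in which two vertices are adjacent if their distance along the path or cycle is at most $k$. P\'osa and Seymour conjectured an extension of Theorem~\ref{thm:dirac} to powers, which is known for large graphs.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:kss}
For each $k$ and all sufficiently large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge\frac{kn}{k+1}$ contains $C_n^k$.
\end{theorem}

This paper concerns minimum degrees $\delta$ with $\frac{(k-1)n}{k}<\delta<\frac{kn}{k+1}$. This range was treated by Allen, B\"ottcher and Hladk\'y~\cite{ABH} for $k=2$. They conjectured an extension to higher powers, which is the subject of the paper of Hng~\cite{Hng}. To state the result, put
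\[
D:=n-\delta\qquad\text{and}\qquad s:=k\delta-(k-1)n,
\]
so that $n=kD+s$ and $0<s<D$. The functions used in~\cite{Hng} can be written as
\begin{gather*}
r_p:=\Big\lfloor\frac{D+s}{s+1}\Big\rfloor,\qquad
r_c:=\Big\lfloor\frac{D+s-1}{s}\Big\rfloor,\qquad
s_p:=\Big\lceil\frac{D+s}{r_p}\Big\rceil,\qquad
s_c:=\Big\lceil\frac{D+s}{r_c}\Big\rceil,\\
\pp_k(n,\delta):=\min\big\{(k-1)(\lfloor s_p/2\rfloor+1)+s_p,\,n\big\},\\
\pc_k(n,\delta):=\min\big\{(k-1)\lfloor s_c/2\rfloor+s_c,\,n\big\}.
\end{gather*}
We need one more function. For $\ell=(k+1)q+g$ with $0\le g\le k$, let
\[
h_k(\ell):=\ell-(k-1)q=2q+g.
\]

These functions come from the following examples (see~\cite{ABH,Hng}). Let $H$ have $D+s$ vertices and minimum degree at least $s$. Add $k-1$ independent sets of size $D$, each completely joined to all vertices outside it. The resulting graph has order $n$ and minimum degree $\delta$. For paths, one takes $H$ to be the disjoint union of $r_p$ cliques of almost equal order. For cycles, one takes $r_c$ cliques of order $s_c$ and glues $r_cs_c-(D+s)+1$ of them together at a single vertex. Call the resulting $n$-vertex graph $G_c$. A copy of $C_\ell^k$ in $G_c$ has at most $\lfloor\ell/(k+1)\rfloor$ vertices in each independent set, and so at least $h_k(\ell)$ in $H$. Any $k$ consecutive vertices of the copy meet $H$, so its vertices in $H$ form a cycle (or an edge). Hence
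\begin{equation}\label{eq:necessary}
C_\ell^k\subseteq G_c\quad\Longrightarrow\quad h_k(\ell)\le s_c.
\end{equation}

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ and $0<\nu<1$ there is $n_0$ with the following property. Let $n\ge n_0$ and $\delta$ be integers with $\big(\frac{k-1}{k}+\nu\big)n\le\delta<\frac{kn}{k+1}$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\delta$.
\begin{enumerate}[label=(\roman*)]
\item\label{main:i} $G$ contains $P^k_{\pp_k(n,\delta)}$, and it contains $C_\ell^k$ for each multiple $\ell$ of $k+1$ in $[k+1,\pc_k(n,\delta)]$.
\item\label{main:ii} Either $G$ contains $C_\ell^k$ for each integer $\ell\in[k+1,\pc_k(n,\delta)]$ with $\chi(C_\ell^k)\le k+2$ and $h_k(\ell)\le s_c$, or it contains $C_\ell^k$ for each multiple $\ell$ of $k+1$ in $[k+1,(k+1)s-\nu n]$.
\end{enumerate}
\end{theorem}

For $k\ge3$ this is~\cite[Theorem~1.5]{Hng}, with one difference. The condition $h_k(\ell)\le s_c$ in~\ref{main:ii} does not appear there, and \emph{without it the statement is false}. (We refer throughout to the arXiv version of~\cite{Hng}.) Indeed, take $k=3$, $\nu=\frac1{18}$, $n=18a$ and $\delta=13a$ with $a$ large. Then $s_c=4a$, $\pc_3(n,\delta)=8a$ and $(k+1)s-\nu n=11a$. By~\eqref{eq:necessary}, $G_c$ contains neither the $5$-chromatic graph $C^3_{8a-1}$ nor $C^3_{8a+4}$, so both alternatives fail. The added condition excludes fewer than $\binom{k+1}{2}$ lengths, and none when $k=2$. Every length it excludes has to be excluded, as we check in Section~\ref{sec:remarks}.

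Our contribution is a much shorter proof. We keep the scheme of~\cite{ABH,Hng}, which consists of an embedding lemma, a stability lemma and an analysis of near-extremal graphs. The main difficulty in~\cite{Hng} is the stability lemma. Its proof fills three sections, with an induction over a family of configurations, several procedures for building clique factors, and separate arguments for different ranges of $\delta$. We use fractional factors instead and study one component at a time. If a component has no large fractional factor, then a small set of vertices meets all its $k$-cliques (Lemma~\ref{lem:transversal}). A minimal such set meets no other component (Lemma~\ref{lem:private}). These two facts give the extremal structure at once. The other two parts of the scheme are handled by greedy arguments and Theorem~\ref{thm:dirac}. As a result we do not need the blow-up lemma or the theorems of Hajnal--Szemer\'edi, Andr\'asfai--Erd\H{o}s--S\'os, Erd\H{o}s--Stone and Williamson, all of which are used in~\cite{Hng}. As in~\cite{Hng}, Theorem~\ref{thm:kss} is quoted only for the spanning path required when $\delta=\frac{kn-1}{k+1}$.

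Several ideas are borrowed. Fractional matchings in tight components have been used to find long cycles by, among others, Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} and Lang and Sanhueza-Matamala~\cite{LS}. Ordering vertices by their dual weights and then looking for a light edge is a method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} and of Keevash and Mycroft~\cite[Lemma~3.6]{KM}. The structure which our stability lemma aims for, and the division into cases for near-extremal graphs, are those of~\cite{ABH,Hng}.

Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:main} states the three main lemmas and deduces Theorem~\ref{thm:main}. The lemmas are proved in Section~\ref{sec:stability}, Section~\ref{sec:extremal} and Appendix~\ref{sec:embedding}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $k\ge2$, and let $[m]:=\{1,\dots,m\}$. A \emph{$j$-clique} is a set of $j$ pairwise adjacent vertices. We write $K+v$ and $K-v$ for $K\cup\{v\}$ and $K\setminus\{v\}$. The set of common neighbours of $S$ is $\Gamma(S)$, and $\Gamma(\varnothing)$ is the whole vertex set. \emph{Every vertex counts as a non-neighbour of itself.} The \emph{order} of a path or cycle is its number of vertices. By $a\ll b$ we mean that $a>0$ is sufficiently small in terms of $b$.

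For reals $0<s\le D$, a \emph{$(D,s)$-graph} is a graph on $kD+s$ vertices in which each vertex has at most $D$ non-neighbours. The graph $G$ of Theorem~\ref{thm:main} is a $(D,s)$-graph with $s\ge k\nu n$.

\subsection{Tools}

For any vertex sets $S$ and $U$ in a $(D,s)$-graph,
\begin{equation}\label{eq:common}
|\Gamma(S)\cap U|\ge|U|-|S|D,\qquad\text{and so}\qquad|\Gamma(S)|\ge(k-|S|)D+s.
\end{equation}
In particular, every clique with at most $k$ vertices lies in a $(k+1)$-clique.

Let $\mathcal K$ be a family of non-empty subsets of a finite set $V$. A \emph{fractional matching} of $\mathcal K$ assigns weights $x_K\ge0$ to its members so that $\sum_{K\ni v}x_K\le1$ for each $v\in V$. A \emph{fractional cover} assigns weights $w(v)\ge0$ to the elements of $V$ so that $w(K):=\sum_{v\in K}w(v)\ge1$ for each $K\in\mathcal K$.

\begin{theorem}[Linear programming duality, see~\cite{Schrijver}]\label{thm:lp}
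The largest total weight of a fractional matching of $\mathcal K$ equals the smallest total weight of a fractional cover of $\mathcal K$.
\end{theorem}

\subsection{Properties of the extremal functions}

For integers $0<s<D$ put
\[
r:=\max\{r_p,2\}\qquad\text{and}\qquad\lambda:=\frac{D+s}{2r}.
\]
Note that $r\le r_c\le(D+s)/s$, and that $r=r_p$ unless $D=s+1$. From $r\ge2$ and $D+s<(r+1)(s+1)$ we get
\begin{equation}\label{eq:lambda}
D-rs\le r,\qquad\lambda\le\tfrac14(D+s),\qquad\lambda\le\tfrac34(s+1).
\end{equation}
The definitions also give
\begin{equation}\label{eq:lengths}
\begin{aligned}
s<s_c&\le2\lambda+1,&\qquad\pc_k(n,\delta)&\le(k+1)(\lambda+2),\\
s<s_p&\le2\lambda+1,&\pp_k(n,\delta)&\le(k+1)(\lambda+2)\qquad\text{if }D\ge s+2.
\end{aligned}
\end{equation}
Finally, $\pc_k(n,\delta)\le\frac{k+1}{2}s_c$, and $h_k(\ell)\ge\frac{2\ell}{k+1}$ with equality if $k+1$ divides $\ell$. Thus every multiple $\ell\le\pc_k(n,\delta)$ of $k+1$ satisfies $h_k(\ell)\le s_c$.

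\section{Main lemmas and proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Components and fractional factors}

Consider the finest equivalence relation on the $k$-cliques of a graph under which all $k$-subsets of any $(k+1)$-clique are equivalent. Its classes are the $K_{k+1}$-components of~\cite{Hng}, which we simply call \emph{components}. All $k$-subsets of a larger clique lie in the same component, and we say that this component \emph{contains} the clique. For a component $\cC$, let $\tau(\cC)$ be the common value in Theorem~\ref{thm:lp} for the family of $(k+1)$-cliques contained in $\cC$. In a $(D,s)$-graph we always have $\tau(\cC)\ge1$.

\subsection{Regularity method}

The \emph{density} of a pair $(U,W)$ of disjoint vertex sets is $e(U,W)/(|U||W|)$. The pair is \emph{$\eps$-regular} if its density is within $\eps$ of that of $(U',W')$ whenever $U'\subseteq U$, $W'\subseteq W$, $|U'|>\eps|U|$ and $|W'|>\eps|W|$. We use the degree form of Szemer\'edi's regularity lemma.

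\begin{lemma}[Regularity Lemma, {\cite[Theorem~1.10]{KS}}]\label{lem:regularity}
For each $\eps>0$ there is $m_1$ such that for all $d\in[0,1]$, every $n$-vertex graph $G$ has a vertex partition $V_0,V_1,\dots,V_m$ with $m\le m_1$ and a spanning subgraph $G'$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|V_0|\le\eps n$, and $V_1,\dots,V_m$ have a common size $L\le\lceil\eps n\rceil$.
\item $\deg_{G'}(v)>\deg_G(v)-(d+\eps)n$ for every vertex $v$.
\item In $G'$ the sets $V_1,\dots,V_m$ are independent, and any two of them form an $\eps$-regular pair whose density is $0$ or greater than $d$.
\end{enumerate}
\end{lemma}

The sets $V_1,\dots,V_m$ are the \emph{clusters}. The \emph{reduced graph} $R$ has vertex set $[m]$, with $ij$ an edge if $G'$ has an edge between $V_i$ and $V_j$.

\begin{lemma}[Embedding Lemma]\label{lem:embedding}
Let $1/n\ll\eps\ll d\ll1/k$. Let $R$ and $L$ be obtained from an $n$-vertex graph $G$ as above, let $\cC$ be a component of $R$, and let $k+1\le\ell\le(1-d)(k+1)\tau(\cC)L$. Suppose that $k+1$ divides $\ell$, or else that $\cC$ contains a $(k+2)$-clique and $\chi(C_\ell^k)\le k+2$. Then $C_\ell^k\subseteq G$.
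\end{lemma}

\subsection{Stability method}

The next lemma will be applied to the reduced graph. It has no error terms and holds for graphs of any order.

\begin{lemma}[Stability Lemma]\label{lem:stability}
Let $R$ be a $(D,s)$-graph, and let $t$ be a positive integer with $t<s$ and $5t<D+2s$. Then one of the following holds.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Some component $\cC$ has $\tau(\cC)\ge s$.
\item\label{C2} Some component $\cC$ contains a $(k+2)$-clique and has $\tau(\cC)\ge t$.
\item\label{C3} $R$ has a $(k+2)$-clique, and there is a partition $Z,X_1,\dots,X_p$ of $V(R)$ with $0<|X_j|\le2t$ and with no edges between distinct sets $X_j$. Moreover $z:=(k-1)D-|Z|\ge0$, and $Z$ contains $k-1$ disjoint independent sets, each of size at least $D-z$.
\end{enumerate}
\end{lemma}

In the last case we return to $G$ and use the following lemma, which makes no reference to regularity.

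\begin{lemma}[Extremal Lemma]\label{lem:extremal}
Let $1/n\ll\alpha\ll\nu,1/k$. Let $G$ be an $n$-vertex $(D,s)$-graph, where $D$ and $s$ are integers with $\nu n\le s<D$, and put $\delta:=n-D$. Suppose that $V(G)$ has a partition $E,I_1,\dots,I_{k-1},A_1,\dots,A_p$ such that for all $i$ and $j$,
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $|E|\le\alpha n$, $|I_i|\ge D-\alpha n$ and $0<|A_j|\le1.6s$;
\item\label{N2} each vertex of $I_i$ has at most $\alpha n$ neighbours in $I_i$, and each vertex outside $I_i\cup E$ has at most $\alpha n$ non-neighbours in $I_i$;
\item\label{N3} each vertex of $A_j$ has at least $0.9s$ neighbours in $A_j$, and at most $\alpha n$ in any other set $A_{j'}$.
\end{enumerate}
Then $C_\ell^k\subseteq G$ whenever $\ell\ge\sqrt n$ and $h_k(\ell)\le s_c$. If $D\ge s+2$, then also $P^k_{\pp_k(n,\delta)}\subseteq G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
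Choose $1/n_0\ll\eps\ll d\ll\alpha\ll\nu,1/k$. Constants implicit in $O(\cdot)$ depend only on $k$ and $\nu$. Note that $r\le1/\nu$.

If $D=s+1$, then $\delta+1=\frac{k(n+1)}{k+1}$. Adding a vertex adjacent to all others and applying Theorem~\ref{thm:kss} shows that $P_n^k\subseteq G$. So the power of a path is needed only when $D\ge s+2$. By~\eqref{eq:lengths}, part~\ref{main:i} therefore holds if $G$ contains $C_\ell^k$ for all positive multiples $\ell$ of $k+1$ up to $(k+1)(\lambda+3)$.

Apply Lemma~\ref{lem:regularity}, and put
\[
D':=\frac{D+2dn}{L},\qquad s':=m-kD',\qquad t:=\Big\lceil\frac{\lambda+dn}{L}\Big\rceil.
\]
Then $s-(2k+1)dn\le s'L\le s$ and $\lambda+dn\le tL\le\lambda+2dn$. Each vertex has at most $D+2dn$ non-neighbours in $G'$, so $R$ is a $(D',s')$-graph. By~\eqref{eq:lambda} we have $tL\le0.76s$ and $5tL\le D+1.76s$. Hence $t<s'$ and $5t<D'+2s'$, and Lemma~\ref{lem:stability} applies to $R$.

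If~\ref{C1} holds, then Lemma~\ref{lem:embedding} gives $C_\ell^k$ for all positive multiples $\ell$ of $k+1$ up to $(k+1)s-O(dn)$. This bound exceeds both $(k+1)(\lambda+3)$ and $(k+1)s-\nu n$, so we obtain~\ref{main:i} and the second alternative of~\ref{main:ii}. If~\ref{C2} holds, then Lemma~\ref{lem:embedding} gives~\ref{main:i} and the first alternative of~\ref{main:ii}, because $(1-d)tL\ge\lambda+3$.

Suppose that~\ref{C3} holds. As $L\ge n/(2m_1)$, Lemma~\ref{lem:embedding} gives every $C_\ell^k$ with $k+1\le\ell\le\sqrt n$ and $\chi(C_\ell^k)\le k+2$. Thus~\ref{main:i} and the first alternative of~\ref{main:ii} follow once we verify the hypotheses of Lemma~\ref{lem:extremal}.

Each vertex of $X_j$ has at least $m-D'-|Z|=s'+z$ neighbours in $X_j$. Therefore
\[
p(s'+z)\le\sum_j|X_j|=D'+s'+z\le2pt.
\]
If $p\le r$, then the upper bound gives $zL\le2r\lambda-(D+s)+O(dn)=O(dn)$. If $p\ge r+1$, then the lower bound gives $rz\le D'-rs'$, and again $zL=O(dn)$ by~\eqref{eq:lambda}.

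Let $I_i$ be the union of the clusters in the $i$th independent set of~\ref{C3}, and let $U_j$ be the union of the clusters in $X_j$. These sets miss at most $\eps n+(k-2)zL=O(dn)$ vertices. We have $|I_i|\ge D-O(dn)$ and $|U_j|\le2tL\le1.6s$. In $G$, a vertex of $I_i$ has at most $2dn$ neighbours in $I_i$, and hence only $O(dn)$ non-neighbours outside $I_i$. A vertex of $U_j$ has at most $2dn$ neighbours in the other sets $U_{j'}$ altogether, and hence at least $\delta-2dn-\eps n-|Z|L\ge s-O(dn)$ in $U_j$.

Obtain $A_j$ from $U_j$ by deleting the vertices with more than $\alpha n$ non-neighbours in $\bigcup_iI_i$. There are $O(dn^2)$ non-adjacent pairs between $\bigcup_iI_i$ and $\bigcup_jU_j$, so only $O(dn/\alpha)$ vertices are deleted. Let $E$ consist of all vertices in no $I_i$ and no $A_j$. Since $d\ll\alpha$, conditions \ref{N1}--\ref{N3} hold.
\end{proof}

\section{Proving the stability lemma}\label{sec:stability}

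Throughout this section $R$ is a $(D,s)$-graph on $m=kD+s$ vertices and $\cC$ is a component of $R$. We fix a fractional cover $w$ of the $(k+1)$-cliques of $\cC$ with total weight $\tau(\cC)$.

\begin{lemma}\label{lem:cliquefree}
If $\cC$ contains no $(k+2)$-clique, then $\tau(\cC)\ge s$.
\end{lemma}

\begin{proof}
Let $K$ be a $(k+1)$-clique of $\cC$ of least weight. For $v\in K$, the set $\Gamma(K-v)$ has at least $s$ vertices, and each has weight at least $w(v)$ by the choice of $K$. These $k+1$ sets are disjoint, as $K$ has no common neighbour. So $\tau(\cC)\ge s\,w(K)\ge s$.
\end{proof}

A \emph{transversal} of $\cC$ is a set of vertices which meets every $k$-clique of $\cC$.

\begin{lemma}\label{lem:transversal}
Let $t$ be a positive integer with $t<s$ and $5t<D+2s$. If $\tau(\cC)<t$, then $\cC$ has a transversal of size $2t$.
\end{lemma}

\begin{proof}
Name the vertices $1,\dots,m$ so that $w(1)\ge\dots\ge w(m)$. We show that $T:=[2t]$ is a transversal. Suppose not. Among the $k$-cliques of $\cC$ disjoint from $T$, choose $K=\{a_2<\dots<a_{k+1}\}$ to maximise $\sum_{a\in K}2^a$. Since $|\Gamma(K)|\ge s>t$, there is $a_1\in\Gamma(K)$ with $a_1>t$. If we had $a_j>jt$ for every $j\in[k+1]$, then
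\[
\tau(\cC)\ge\sum_{j=1}^{k+1}\ \sum_{(j-1)t<a\le jt}w(a)\ge t\sum_{j=1}^{k+1}w(a_j)\ge t.
\]
So $a_j\le jt$ for some $j$, and $j\ge3$ because $a_1>t$ and $a_2>2t$. Put
\[
P:=\{a_2,\dots,a_j\},\qquad Q:=K\setminus P,\qquad N:=\Gamma(Q),\qquad N':=N\setminus[jt].
\]
By~\eqref{eq:common}, $|N|\ge(j-1)D+s$. As $t<D$ and $3t<\frac35(D+2s)\le D+s$, we have $jt\le(j-2)D+s$. Thus $|N'|\ge D$.

Extend $P$ to a maximal clique $M$ of $R[N\setminus T]$, and if $M=P$, add $a_1$ to $M$. Then $|M|\ge j$ and $|M\cap T|\le1$, the clique $Q\cup M$ is contained in $\cC$, and every vertex of $N\setminus T$ has a non-neighbour in $M$.

We claim that each $v\in N'$ has at most $j-2$ neighbours in $M$. Otherwise $Q+v$ and $j-1$ of these neighbours form a $(k+1)$-clique of $\cC$. Delete one of the $j-1$ neighbours, namely the one in $T$ if there is one. What remains is a $k$-clique of $\cC$ which avoids $T$ and contains $Q+v$. Since $v>jt\ge a_j$, we have $2^v>\sum_{a\in P}2^a$, contrary to the choice of $K$.

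Counting non-adjacent pairs in $M\times N$ now gives
\[
|M|D\ge|N\setminus T|+(|M|-j+1)|N'|\ge|N\setminus T|+|N'|+(|M|-j)D.
\]
Hence $jD\ge2|N|-(j+2)t$, and so $(j+2)t\ge(j-2)D+2s$. This is impossible, because $5t<D+2s$ and $(j-3)t\le(j-3)D$.
\end{proof}

\begin{lemma}\label{lem:private}
Let $X$ be an inclusion-minimal transversal of $\cC$ with $|X|<2s$. Then every $k$-clique of $R$ that meets $X$ lies in $\cC$.
\end{lemma}

\begin{proof}
Let $x\in X$. By minimality, $\cC$ has a $k$-clique $F+x$ with $F\cap X=\varnothing$. Choose $y\in\Gamma(F+x)$. No $u\in\Gamma(F)\setminus X$ is adjacent to $x$ or to $y$, since otherwise $F+u$ would lie in $\cC$ and avoid $X$. As $|\Gamma(F)|\ge D+s$, the vertices $x$ and $y$ have more than $D-s$ non-neighbours in common. Since $(k+1)D-(D-s)=m$, it follows that
\begin{equation}\label{eq:xy}
\text{any set of at most $k+1$ vertices that includes $x$ and $y$ has a common neighbour.}
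\end{equation}

List the clique $F+x+y$ as $u_1,\dots,u_{k+1}$, with $u_1=x$ and $u_2=y$. Let $\cC'$ be any component that has a $k$-clique containing $x$. Let $i\in[k]$ be largest such that some $k$-clique $K\in\cC'$ contains $u_1,\dots,u_i$. If $i=k$, then $\cC'=\cC$, as required.

Suppose that $i<k$, and choose such a $K$ with as many neighbours of $u_{i+1}$ as possible. By the maximality of $i$ we have $u_{i+1}\notin K$. Also $u_{i+1}$ has a non-neighbour $v\in K$, since otherwise it could replace a vertex of $K\setminus\{u_1,\dots,u_i\}$. Clearly $v\notin\{u_1,\dots,u_i\}$. By~\eqref{eq:xy}, the set $K+u_{i+1}$ has a common neighbour $v'$. But now $K-v+v'\in\cC'$ contradicts the choice of $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Suppose that~\ref{C1} and~\ref{C2} fail, and let $\cC_1,\dots,\cC_p$ be the components. By Lemma~\ref{lem:cliquefree} each $\cC_j$ contains a $(k+2)$-clique, so $\tau(\cC_j)<t$. By Lemma~\ref{lem:transversal} it has a minimal transversal $X_j$ with $0<|X_j|\le2t$. Every vertex and every edge lies in a $k$-clique, so Lemma~\ref{lem:private} shows that the sets $X_j$ are disjoint and have no edges between them. The set $Z$ of the remaining vertices contains no $k$-clique.

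All neighbours of a vertex of $X_1$ lie in $X_1\cup Z$, so $|Z|\ge m-D-2t>(k-2)D$. By~\eqref{eq:common} we can greedily find a $(k-1)$-clique $F\subseteq Z$. It has no common neighbour in $Z$, so $z\ge0$. The $k-1$ sets $\Gamma(F-v)\cap Z$ with $v\in F$ have size at least $|Z|-(k-2)D=D-z$. They are independent and disjoint, because $Z$ contains no $k$-clique.
\end{proof}

\section{Near-extremal graphs}\label{sec:extremal}

We look for an ordinary path or cycle outside the sets $I_i$, cut it into edges and triangles, and insert a $(k-1)$-clique between consecutive pieces. The triangles control the length modulo $k+1$. The sets $W_i$ and $B_j$ below, and the final count, follow~\cite[Section~7]{Hng}.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Put $\xi:=\sqrt\alpha$ and $A:=\bigcup_jA_j$. By~\ref{N2} we have $|I_i|\le D+\alpha n$, so $|A|\ge D+s-k\alpha n>1.6s$. Since $0.9s\le|A_j|\le1.6s$, it follows that $2\le p\le2/\nu$. By~\eqref{eq:lambda} and~\eqref{eq:lengths} we have $s_c\le1.6s$, and also $s_p\le1.6s$ if $D\ge s+2$. All the powers of paths and cycles that we need have at most $0.8(k+1)s$ vertices.

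Let $W_i$ be the set of vertices with fewer than $\xi n$ neighbours in $I_i$, and let $B:=V(G)\setminus\bigcup_iW_i$. Let $B_j$ be the set of vertices of $B$ with at least $9\xi n$ neighbours in $A_j$. By \ref{N1}--\ref{N3},
\[
I_i\subseteq W_i,\qquad A\subseteq B\subseteq A\cup E,\qquad A_j\subseteq B_j\subseteq A_j\cup E.
\]
Call a path or cycle $x_1\dots x_h$ in $G[B]$ \emph{good} if $h\ge3k$, the $k$ triples $x_{3i-2}x_{3i-1}x_{3i}$ with $i\in[k]$ are triangles in $G[A]$, and any six consecutive vertices include at most one outside $A$. A good path with adjacent ends closes to a good cycle.

\begin{claim}\label{cl:path}
Let $Y\subseteq B_j$ satisfy $|A_j\setminus Y|\le8\xi n$, let $a,b\in Y\cap A_j$ be distinct, and let $3k+2\le h\le|Y|$. Then $G[Y]$ has a good path of order $h$ from $a$ to $b$.
\end{claim}

\begin{claimproof}
Put $Y':=Y\cap A_j$. If $h\le|Y'|$, replace $Y$ by $Y'$. Each vertex of $Y'$ has at least $0.89s$ neighbours in $Y'$, so any two have at least $0.18s$ common neighbours there. Each of the at most $\alpha n$ vertices of $Y\setminus Y'$ has at least $\xi n$ neighbours in $Y'$.

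We greedily build a path $P$ which starts at $a$ and avoids $b$. Begin with the square of a path on $3k$ vertices of $Y'$. Then, for each $u\in Y\setminus Y'$ in turn, append a path $y_1y_2y_3y_4uy_5$ with new vertices $y_i\in Y'$, choosing $y_3$ last as a common neighbour of $y_2$ and $y_4$. Fewer than $7\alpha n$ vertices are used, so all choices are possible. Let $a'\in Y'$ be the last vertex of $P$. We have $h':=h-|V(P)|-1\ge1$, since either $|V(P)|=3k$ or $h>|Y'|\ge0.89s$.

Let $Y'':=Y'\setminus(V(P)+b)$, so that $h'\le|Y''|$. Each vertex of $Y'$ has more than $0.8s\ge|Y''|/2$ neighbours in $Y''$. By Theorem~\ref{thm:dirac}, $G[Y'']$ has a Hamiltonian cycle $c_1c_2\dots$, which we index cyclically. More than half of the indices $i$ have $a'c_{i+1}\in E(G)$, and more than half have $c_{i+h'}b\in E(G)$. For an index with both properties, $Pc_{i+1}\dots c_{i+h'}b$ is the required path.
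\end{claimproof}

A \emph{frame} is a linear or cyclic sequence whose entries are distinct vertices of $G$ and empty \emph{slots}, each slot having a label in $[k-1]$. Two entries are \emph{close} if they are at distance at most $k$.

\begin{claim}\label{cl:frame}
Suppose that a frame with $\ell$ entries has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} Close vertices are adjacent, and close slots have different labels.
\item\label{Fb} Each label occurs at most $0.9s$ times, and at most $\alpha n$ vertices of the frame lie outside $A$.
\item\label{Fc} For each slot, with label $i$ say, the vertices outside $A$ that are close to it have at least $\xi n$ common neighbours in $I_i$.
\end{enumerate}
Then $G$ contains $P_\ell^k$ if the frame is linear, and $C_\ell^k$ if it is cyclic.
\end{claim}

\begin{claimproof}
We fill each slot labelled $i$ with an unused vertex of $I_i$ adjacent to all vertices already placed close to it. By~\ref{N2}, the close vertices of $A$ and the close filled slots rule out at most $2k\alpha n$ vertices of $I_i$. First fill the at most $2k\alpha n$ slots that are close to a vertex of the frame outside $A$. Each has at least $\xi n-2k\alpha n$ candidates, of which at most $(2k+1)\alpha n$ are in use. Each remaining slot has at least $D-(2k+1)\alpha n$ candidates, of which at most $0.9s+\alpha n$ are in use. So a choice always exists.
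\end{claimproof}

\begin{claim}\label{cl:lift}
If there is a good cycle of order $h_k(\ell)\le1.6s$, then $C_\ell^k\subseteq G$. If there is a good path of order $s_p\le1.6s$, then $P^k_{\pp_k(n,\delta)}\subseteq G$.
\end{claim}

\begin{claimproof}
Write $\ell=(k+1)q+g$ with $0\le g\le k$. Cut the cycle, which has order $2q+g$, into $q$ \emph{blocks}: first $g$ triangles, then $q-g$ edges. After each block insert a \emph{separator}, that is, $k-1$ slots labelled $1,\dots,k-1$ in this order. This frame has $\ell$ entries. Equal labels are at distance at least $k+1$, and close vertices lie in the same block or are consecutive on the cycle. This gives~\ref{Fa}, and~\ref{Fb} is clear. The vertices close to a slot lie in two consecutive blocks. At most one of them is outside $A$, and it lies in $B$. This gives~\ref{Fc}, so Claim~\ref{cl:frame} applies.

Similarly, cut the path into $\lfloor s_p/2\rfloor$ edges and possibly a final vertex. Put a separator at the start and after each of these edges. This frame satisfies \ref{Fa}--\ref{Fc} and has $s_p+(k-1)(\lfloor s_p/2\rfloor+1)$ entries.
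\end{claimproof}

\begin{claim}\label{cl:W}
If $|W_i|>D$ for some $i$, then $C_\ell^k\subseteq G$ whenever $\sqrt n\le\ell\le0.8(k+1)s$.
\end{claim}

\begin{claimproof}
Every vertex has a neighbour in $W_i$. Take an edge $e_1$ in $W_i$, a vertex of $I_i$ adjacent to neither of its ends, and an edge $e_2$ in $W_i$ at that vertex. Then $e_1$ and $e_2$ are disjoint. Each of their four ends has at least $D-2\xi n$ non-neighbours in $I_i$. So all but at most $8\xi n$ vertices outside $I_i$ lie in $\Gamma(e_1\cup e_2)$.

We have $h_k(\ell-2)\le1.6s+k$. By Claim~\ref{cl:path} there are good paths in $A_1\cap\Gamma(e_1\cup e_2)$ and in $A_2\cap\Gamma(e_1\cup e_2)$ of total order $h_k(\ell-2)$, the second having even order. Concatenate them into a cyclic sequence, and form a frame with $\ell-2$ entries as in the proof of Claim~\ref{cl:lift}. By parity, both places where the paths meet receive a separator. Replace the slot labelled $i$ by the two ends of $e_1$ in one of these separators, and by the two ends of $e_2$ in the other.

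The new frame has $\ell$ entries. Vertices of different paths are no longer close, and $e_1$ is not close to $e_2$, so~\ref{Fa} holds. Property~\ref{Fb} is clear. No slot labelled $i$ is close to an end of $e_1$ or $e_2$, so~\ref{Fc} holds too. Now apply Claim~\ref{cl:frame}.
\end{claimproof}

The conclusion of Claim~\ref{cl:W} implies the lemma, so assume that $|W_i|\le D$ for all $i$. Then $\sigma:=|B|-D\ge s$, and every vertex has at least $\sigma$ neighbours in $B$. At least $(s-\alpha n)/p\ge9\xi n$ of these lie in a single $A_j$, so $B=\bigcup_jB_j$. Put $h_0:=p(3k+3)$. By Claim~\ref{cl:lift} it suffices to find good cycles of all orders in $[h_0,s_c]$ and, if $D\ge s+2$, a good path of order $s_p$.

A \emph{bridge} is a three-vertex path in $G[B]$ whose ends lie in different sets $A_j$. A \emph{ring} consists of $c\ge2$ vertex-disjoint bridges $b_iu_ia_{i+1}$, with indices modulo $c$, such that $a_i,b_i\in A_{j_i}$ for some distinct $j_1,\dots,j_c$. Given a ring, Claim~\ref{cl:path} joins $a_i$ to $b_i$ in $A_{j_i}\setminus\{u_1,\dots,u_c\}$ by a good path of any order in $[3k+2,0.89s]$. So a ring yields good cycles, and hence good paths, of all orders in $[h_0,1.6s]$. In the same way a single bridge yields good paths of all these orders. We may therefore assume that there is no ring.

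Suppose that $|B_j|\le\sigma$ for some $j$. Then every vertex of $A_j$ has a neighbour in $B\setminus B_j$, while each vertex of $B\setminus B_j$ has fewer than $9\xi n$ neighbours in $A_j$. As $9p\xi n<|A_j|$, we can greedily choose $p$ disjoint edges from $A_j$ to $B\setminus B_j$. Two of them end in the same set $B_{j'}$. Extending these two by new vertices of $A_{j'}$ gives a ring, a contradiction. Hence $|B_j|\ge\sigma+1$ for all $j$.

Consider the bipartite graph which joins $u\in B$ to $j\in[p]$ when $u\in B_j$. A cycle $j_1u_1\dots j_cu_c$ in it would give a ring, by choosing distinct new neighbours of each $u_i$ in $A_{j_i}$ and $A_{j_{i+1}}$. So this graph is a forest, and
\[
p(\sigma+1)\le\sum_j|B_j|\le|B|+p-1=D+\sigma+p-1.
\]
Thus $(p-1)s\le(p-1)\sigma\le D-1$, which means that $p\le r_c$. Some $B_j$ then has at least $s_c$ vertices. Claim~\ref{cl:path}, with $Y=B_j$ and with $ab$ an edge in $A_j$, gives all the required good cycles.

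It remains to find the good path when $D\ge s+2$. If two of the sets $B_j$ intersect, then there is a bridge and we are done. Otherwise $p(\sigma+1)\le D+\sigma$. Thus $(p-1)(s+1)\le D-1$, which means that $p\le r_p$. Some $B_j$ then has at least $s_p$ vertices, and Claim~\ref{cl:path} gives the path.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{The excluded lengths}

Let $\ell=(k+1)q+g\le\pc_k(n,\delta)$, with $0\le g\le k$, and suppose that $h_k(\ell)=2q+g>s_c$. Then $q<\lfloor s_c/2\rfloor$, since otherwise $\ell=h_k(\ell)+(k-1)q>\pc_k(n,\delta)$. Hence $g\ge3$. In particular no length is excluded when $k=2$, and Theorem~\ref{thm:main} then agrees with~\cite{ABH}. Also $q>(s_c-k)/2$, so $\ell>\pc_k(n,\delta)-\binom{k+1}{2}+g$. Thus fewer than $\binom{k+1}{2}$ lengths are excluded, and they all lie just below $\pc_k(n,\delta)$.

\subsection*{Sharpness of the correction}

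Let $n$ be large and let $\delta$ be as in Theorem~\ref{thm:main}. By~\eqref{eq:necessary}, \eqref{eq:lambda} and~\eqref{eq:lengths}, every $k$th power of a cycle in $G_c$ has at most $0.8(k+1)s$ vertices. On the other hand $(k+1)s-\nu n\ge\frac56(k+1)s$, since $\nu n\le s/k$. So $G_c$ violates the second alternative of~\ref{main:ii}, and by~\eqref{eq:necessary} it contains no $C_\ell^k$ with $h_k(\ell)>s_c$. Therefore no excluded length can be restored to the first alternative, for any such $n$ and $\delta$.

\appendix

\section{Embedding Lemma}\label{sec:embedding}

We map $C_\ell^k$ to the reduced graph and then use the standard greedy embedding with candidate sets (see~\cite{KS}). Since $C_\ell^k$ has bounded bandwidth, this method can almost fill the clusters.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
We first find a homomorphism $\phi\colon C_\ell^k\to R$ which takes each value at most $(1-d/2)L$ times. Recall that $m\le m_1$ and $L\ge n/(2m_1)$. If $\ell\le\sqrt n$, a proper colouring of $C_\ell^k$ by the vertices of a $(k+1)$-clique or $(k+2)$-clique of $\cC$ will do. Otherwise write $\ell=(k+1)q+g$ with $0\le g\le k$.

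Join two $(k+1)$-cliques of $\cC$ if they share $k$ vertices, and take a spanning tree of the resulting connected graph. Order one of the cliques arbitrarily. Pass the order along the edges of the tree, each time writing the new vertex in the position of the one it replaces. A walk around the tree gives a cyclic list of at most $2m^{k+1}$ ordered cliques. Every $(k+1)$-clique of $\cC$ occurs in the list, and consecutive terms differ in at most one position. So when the terms are concatenated, any $k+1$ cyclically consecutive entries form a $(k+1)$-clique.

This property survives if we replace a term $K$ by $K,K$. It also survives if we replace $K$ by $K,v,K$, where $K+v$ is a $(k+2)$-clique. Perform the second operation $g$ times; if $g>0$, then a suitable clique exists by hypothesis. The sequence now has length $(k+1)q_0+g$ for some $q_0\le2m^{k+1}+k\le q$. Let $(x_K)$ be a fractional matching of total weight $\tau(\cC)$. Since $q\le(1-d)\tau(\cC)L$, we can perform the first operation $q-q_0$ times, using each $K$ at most $\lceil(1-d)x_KL\rceil$ times. The resulting sequence has length $\ell$, and each vertex of $R$ occurs in it at most $(1-d)L+m^{k+1}+q_0+k\le(1-d/2)L$ times. It defines $\phi$.

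Identify the vertices of $C_\ell^k$ with the residues modulo $\ell$, and list them as $y_1,\dots,y_\ell$ in the order $0,1,-1,2,-2,\dots$. Adjacent vertices are then at most $b:=2k$ places apart. At step $i$ we embed $y_i$ into $V_{\phi(y_i)}$, working in $G'$.

Just before step $\max\{1,i-b\}$, let $S_i$ be the set of unused vertices of $V_{\phi(y_i)}$, so that $|S_i|\ge dL/2$. Whenever a neighbour of $y_i$ is embedded before step $i$, intersect $S_i$ with the neighbourhood of its image. We choose the images so that each such intersection keeps at least a $d/2$ fraction of the set. Thus $|S_i|\ge(d/2)^{b+1}L>\eps L$ at all times.

At step $i$, at most $b$ vertices of $S_i$ have been used. For each of the at most $b$ neighbours $y_j$ of $y_i$ with $j>i$, regularity shows that at most $\eps L$ vertices of $V_{\phi(y_i)}$ have fewer than $d|S_j|/2$ neighbours in $S_j$. Since $(d/2)^{b+1}L>b+b\eps L$, the set $S_i$ contains a suitable image for $y_i$. After step $\ell$ we have a copy of $C_\ell^k$ in $G$.
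\end{proof}

\end{document}
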